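\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\vol}{vol}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{\textbf{Cliques and Positive Square Energy:\\ A Short Proof of Supersaturation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph of order $n$, write $s^+$ for the sum of the squared positive adjacency eigenvalues and $k_j$ for the number of $j$-cliques. Jayarajan, Kannan, and Pragada proved that, for each fixed $r\ge2$,
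\[
 \sqrt{s^+}>\left(1-\frac1r\right)n
 \quad\Longrightarrow\quad
 k_{r+1}\ge\left(\frac1{r^{r-1}}-o(1)\right)n^{r-1},
\]
and that the coefficient is optimal. We give a short, self-contained proof that treats all $r\ge2$ at once. It uses the Schur product theorem, the Cauchy--Schwarz inequality, and double counting. The removal lemma, the Caro--Wei process, and the positive square-energy Tur\'an theorem are not needed. The proof also reduces the error term to $O_r(n^{r-2})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}
A Tur\'an-type theorem gives a threshold above which a graph must contain a given subgraph. A supersaturation theorem counts the copies that appear above that threshold. This paper concerns the case in which the subgraph is a clique and the threshold is stated in terms of all the positive adjacency eigenvalues.

All graphs are finite and simple. A graph $G$ has vertex set $V$, order $n$, size $m$, and adjacency matrix $A$ with eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. Its \emph{positive square energy} is
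\[
 s^+=s^+(G)=\sum_{\lambda_i>0}\lambda_i^2,
\]
and $k_j=k_j(G)$ is the number of its $j$-vertex cliques. A vertex $v$ has neighborhood $N(v)$ and degree $d(v)$. For $S\subseteq V$, put $\overline S=V\setminus S$ and $\vol(S)=\sum_{v\in S}d(v)$, and let $e(S)$ count the edges inside $S$. For a clique $R$, we write $N(R)$ for the set of vertices adjacent to \emph{every} vertex of $R$. The Tur\'an graph $T_r(n)$ is the complete $r$-partite graph with parts as equal as possible. We fix $r\ge2$ and set
\[
 \theta=1-\frac1r,\qquad\text{so that}\qquad \frac12\le\theta<1.
\]
Asymptotic notation refers to a sequence of graphs with $n\to\infty$.

\textbf{Background on edge supersaturation:} Rademacher showed that a graph with more edges than $T_2(n)$ has at least $\lfloor n/2\rfloor$ triangles. Erd\H{o}s~\cite{Erdos} and Lov\'asz and Simonovits~\cite{LS} developed this into a theory covering larger edge counts and larger cliques. Mubayi~\cite{Mubayi} treated all color-critical graphs by combining removal and stability with a count around a maximum cut.

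\textbf{Background on spectral supersaturation:} Wilf~\cite{Wilf} proved that $\lambda_1>\theta n$ forces a copy of $K_{r+1}$, and Bollob\'as and Nikiforov~\cite{BN} bounded $k_{r+1}$ from below in terms of the excess. For sharp counts close to the threshold, see Ning and Zhai~\cite{NZ} and Fang, Li, Lin, and Ma~\cite{FLLM}.

\subsection{Supersaturation for positive square energy: a shorter proof}
Elphick and Wocjan~\cite{EW} conjectured that Wilf's theorem holds with $\sqrt{s^+}$ in place of $\lambda_1$. Liu, Tang, and Zhang~\cite{LTZ} proved this by means of a harmonic inequality for the Caro--Wei random partition. Jayarajan, Kannan, and Pragada~\cite[Theorem~1.1]{JKP} then obtained the corresponding count.

\begin{theorem}[Jayarajan--Kannan--Pragada]\label{thm:main}
Let $r\ge2$ be an integer and let $\varepsilon>0$. If $n$ is sufficiently large in terms of $r$ and $\varepsilon$, then every graph $G$ of order $n$ with
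\[
 \sqrt{s^+(G)}>\left(1-\frac1r\right)n
\]
satisfies
\[
 k_{r+1}(G)\ge\left(\frac1{r^{r-1}}-\varepsilon\right)n^{r-1}.
\]
For no $r\ge2$ can $r^{-(r-1)}$ be replaced by a larger constant.
\end{theorem}

The proof in \cite{JKP} is the only earlier one that we know. It derives a stability theorem from near equality in the argument of \cite{LTZ}, using induction on $r$ and the clique removal lemma. It then applies a Perron vector estimate when $r\ge3$ and a separate singular value argument when $r=2$.

We replace the first part by one average over cliques, and the second by one inequality valid for every $r$. The theorem of Liu, Tang, and Zhang is not an input, so we obtain a new proof of it as well. Indeed, replacing each vertex by $t$ independent copies multiplies both $n$ and $\sqrt{s^+}$ by $t$ and preserves $K_{r+1}$-freeness. Hence Theorem~\ref{thm:main} rules out a $K_{r+1}$-free graph with $\sqrt{s^+}>\theta n$.

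\subsection{Overview of the proof}
For a graph above the threshold with few copies of $K_{r+1}$, the steps are
\[
\begin{aligned}
&\text{averaging over cliques}
 \ \Longrightarrow\ \text{an $r$-cut with $o(n^2)$ internal edges}\\
&\qquad\Longrightarrow\ \text{at most $16$ missing edges per internal edge}
 \ \Longrightarrow\ \text{the clique count}.
\end{aligned}
\]

\medskip
\noindent\textbf{Stability by averaging.}
Among graphs with few copies of $K_{r+1}$, consider those that asymptotically maximize $\sqrt{s^+}/n$. Their square energy is spread evenly over the vertices, since otherwise a blow-up would do better. It follows that a nearly independent set of linear size $\alpha n$ and average degree $\delta n$ gives $s^+\le(\delta(1-\alpha)+o(1))n^2$. Double counting shows that common neighborhoods of cliques have $\delta-\alpha\le1-2/r$ on average. Together these bounds give $s^+\le(\theta^2+o(1))n^2$, and near equality yields the cut.

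\medskip
\noindent\textbf{Counting around the cut.}
Completing a square in each entry of the positive part of $A$ bounds the missing edges and the imbalance of any $r$-cut by the number of its internal edges. For a maximum cut, an average internal edge then lies in $(1-o(1))(n/r)^{r-1}$ copies of $K_{r+1}$.

\medskip
\noindent\textbf{Ideas taken from earlier work.}
We use the entrywise square of the positive part of $A$ as in \cite{LTZ}. Its row sums, and the fact that they are nearly equal near the threshold, appear in \cite{JKP}, where this fact is derived from the harmonic inequality. Perturbing vertex weights at an optimum is the method of Motzkin and Straus~\cite{MS}. Our double count is of the type used by Moon and Moser~\cite{MM}. Its use here was suggested by Fajtlowicz's bound on the independence number~\cite{Faj}, whose proof, read in the complement, considers the vertices that miss exactly one vertex of a clique. Lemma~\ref{lem:cut} combines the perturbation estimate of \cite[Section~5]{JKP} with the comparison of diagonal and off-diagonal blocks behind the theorem of Ando and Lin~\cite{AL}. The final count and the sharpness example follow \cite[Sections~5 and~7]{JKP}.

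\medskip
Section~\ref{sec:prelim} fixes the matrix notation, and Section~\ref{sec:stability} proves stability. Sections~\ref{sec:cut} and~\ref{sec:count} deduce the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:sharp} shows that it is sharp.

\section{Spectral preliminaries}\label{sec:prelim}

For real symmetric matrices, let $\ip{Z}{Z'}=\sum_{u,v}Z_{uv}Z'_{uv}$ and $\norm Z_F^2=\ip ZZ$. Sums over $u,v$ run over ordered pairs and include $u=v$. We write $Z\succeq0$ if $Z$ is positive semidefinite. If $Z,Z'\succeq0$, then $\ip Z{Z'}\ge0$, and the entrywise product $Z\circ Z'$ is positive semidefinite by the Schur product theorem~\cite[Theorem~7.5.3]{HJ}.

The spectral decomposition gives $A=X-Y$ with $X,Y\succeq0$ and $XY=YX=0$. Thus
\[
 s^+=\norm X_F^2\le\norm A_F^2=2m\le n^2.
\]
Let $M=X\circ X\succeq0$. For $S,S'\subseteq V$, put
\[
 M(S,S')=\sum_{v\in S}\sum_{u\in S'}X_{uv}^2,
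 \qquad
 \mu(S)=M(S,V).
\]
Then $\mu$ is additive and $\mu(V)=s^+$. Comparing diagonal entries in $X^2=AX$ gives
\begin{equation}\label{eq:mu}
 \mu(S)=\sum_{v\in S}\sum_{u\in N(v)}X_{uv}.
\end{equation}
Consequently, the symmetric matrix $C$ with entries $C_{uv}=2A_{uv}X_{uv}-X_{uv}^2$ satisfies
\begin{equation}\label{eq:C}
 \sum_{v\in S}\sum_{u\in V}C_{uv}=\mu(S),
 \qquad
 \sum_{u,v}C_{uv}=s^+.
\end{equation}

We need two standard inequalities. The first is used, for example, in \cite{Zhang,JKP}.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph with at least one edge. For every $Z\succeq0$ indexed by $V$ and every $S\subseteq V$,
\begin{align}
 s^+&\ge2\ip AZ-\norm Z_F^2,\label{eq:variational}\\
 M(S,\overline S)&\le\frac{\mu(S)\mu(\overline S)}{s^+}.\label{eq:across}
\end{align}
\end{lemma}

\begin{proof}
Since $\ip YZ\ge0$, we have $2\ip AZ\le2\ip XZ\le\norm X_F^2+\norm Z_F^2$. This is \eqref{eq:variational}. Cauchy--Schwarz for the positive semidefinite form $M$ gives $\mu(S)^2\le M(S,S)\,s^+$. Substituting this in $M(S,\overline S)=\mu(S)-M(S,S)$ gives \eqref{eq:across}.
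\end{proof}

\section{Positive square-energy stability}\label{sec:stability}

An \emph{$r$-cut} is a partition $V=V_1\sqcup\cdots\sqcup V_r$, with empty parts allowed. An edge is \emph{internal} if its ends lie in the same part. Call a sequence of graphs \emph{admissible} if $n\to\infty$ and $k_{r+1}=o(n^{r+1})$.

\begin{lemma}\label{lem:stability}
If an admissible sequence satisfies $\sqrt{s^+}\ge(\theta-o(1))n$, then its graphs have $r$-cuts with $o(n^2)$ internal edges.
\end{lemma}

\begin{proof}
Let $\tau$ be the supremum of $\limsup\sqrt{s^+}/n$ over all admissible sequences. Tur\'an graphs and the bound $s^+\le n^2$ show that $\theta\le\tau\le1$. Call an admissible sequence \emph{extremal} if $\sqrt{s^+}/n\to\tau$. Such a sequence exists: for each $j\ge1$, choose a graph with
\[
 n\ge j,\qquad k_{r+1}\le n^{r+1}/j,\qquad \sqrt{s^+}\ge(\tau-1/j)n.
\]

Let $G$ run through an arbitrary extremal sequence. We shall prove that $\tau=\theta$ and that the required cuts exist along a subsequence. This is enough, because every subsequence of the sequence in the lemma is then extremal.

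We begin by showing that $\mu$ is almost proportional to counting measure.

\begin{claim}\label{cl:even}
Uniformly over $S\subseteq V$, we have $\mu(S)=\tau^2n|S|+o(n^2)$.
\end{claim}

\begin{proof}
In each $G$, choose $S$ to maximize $\mu(S)-\tau^2n|S|$. Fix an integer $t\ge1$, and put $w_v=t+1$ for $v\in S$ and $w_v=t$ otherwise. Form $H$ by replacing each vertex $v$ with $w_v$ copies, where copies of $u$ and $v$ are adjacent exactly when $u$ and $v$ are. Then $H$ has order $tn+|S|$, and $k_{r+1}(H)\le(t+1)^{r+1}k_{r+1}(G)$. So the graphs $H$ form an admissible sequence, and the definition of $\tau$ gives
\[
 s^+(H)\le\tau^2(tn+|S|)^2+o(n^2)
 \le t^2\tau^2n^2+2t\tau^2n|S|+n^2+o(n^2).
\]
Let $Z\succeq0$ be obtained from $X$ by repeating the row and column of each $v$ exactly $w_v$ times. Applying \eqref{eq:variational} to $H$ and $Z$, and then using \eqref{eq:C}, we get
\[
 s^+(H)\ge\sum_{u,v}w_uw_vC_{uv}
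 =t^2s^+(G)+2t\mu(S)+\sum_{u,v\in S}C_{uv}.
\]
The last sum is at least $-3n^2$, because $C_{uv}\ge-1-2X_{uv}^2$. Since $s^+(G)=\tau^2n^2+o(n^2)$, the two estimates give
\[
 \mu(S)-\tau^2n|S|\le\frac{2n^2}{t}+o(n^2).
\]
As $t$ is arbitrary, the upper bound in the claim holds uniformly for all sets. Applying it to complements gives the lower bound.
\end{proof}

\begin{claim}\label{cl:set}
Uniformly over $S\subseteq V$,
\[
 \tau n|S|\le\sqrt{\vol(S)\,|S|\,(n-|S|)}+3n\sqrt{e(S)}+o(n^2).
\]
\end{claim}

\begin{proof}
The sum in \eqref{eq:mu} has at most $\vol(S)$ terms with $u\notin S$ and exactly $2e(S)$ terms with $u\in S$. Applying Cauchy--Schwarz to each group gives
\[
 \mu(S)\le\sqrt{\vol(S)\,M(S,\overline S)}+\sqrt{2e(S)\,s^+}.
\]
By \eqref{eq:across} and Claim~\ref{cl:even}, we have $M(S,\overline S)\le\tau^2|S|(n-|S|)+o(n^2)$. Since $\vol(S)$ and $s^+$ are at most $n^2$, it follows that
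\[
 \tau^2n|S|\le\tau\sqrt{\vol(S)\,|S|\,(n-|S|)}+n\sqrt{2e(S)}+o(n^2).
\]
Now divide by $\tau\ge1/2$.
\end{proof}

We next average Claim~\ref{cl:set} over common neighborhoods of cliques. Pass to a subsequence on which $k_j/n^j$ converges for each $2\le j\le r$. The limit is positive for $j=2$, since $2m\ge s^+$. Let $p\le r$ be the largest index with a positive limit. Then
\[
 2\le p\le r,\qquad k_p=\Theta(n^p),\qquad k_{p+1}=o(n^{p+1}).
\]
Below, $R$ runs over the $(p-1)$-cliques, of which there are at most $n^{p-1}$. Counting their extensions by a vertex and by an edge gives
\begin{equation}\label{eq:extensions}
 \sum_R|N(R)|=pk_p,
 \qquad
 \sum_Re(N(R))=\binom{p+1}2k_{p+1}=o(n^{p+1}).
\end{equation}
Define $\alpha=\alpha(G)\in[0,1]$ by
\begin{equation}\label{eq:alpha}
 \sum_R|N(R)|^2=\alpha n\,pk_p.
\end{equation}

\begin{claim}\label{cl:average}
We have $\tau=\theta$, $p=r$, and $\alpha=1/r+o(1)$.
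\end{claim}

\begin{proof}
Every $p$-clique $Q$ satisfies
\begin{equation}\label{eq:one_clique}
 \sum_{x\in Q}d(x)\le(p-2)n+\sum_{x\in Q}|N(Q\setminus\{x\})|.
\end{equation}
To see this, consider a vertex with $j$ neighbors in $Q$. It contributes $j$ to the left side. It contributes $p-2$ to the right side if $j\le p-2$, it contributes $p-1$ if $j=p-1$, and it contributes $2p-2\ge p$ if $j=p$.

The pairs $(Q,x)$ with $x\in Q$ correspond bijectively to the pairs $(R,x)$ with $x\in N(R)$, by $R=Q\setminus\{x\}$. Summing \eqref{eq:one_clique} over $Q$ therefore gives
\[
 \sum_R\vol(N(R))\le(p-2)nk_p+\sum_R|N(R)|^2
 =\left(1-\frac2p+\alpha\right)n\,pk_p.
\]
By \eqref{eq:extensions} and \eqref{eq:alpha}, we also have
\[
 \sum_R|N(R)|\bigl(n-|N(R)|\bigr)=(1-\alpha)n\,pk_p,
 \qquad
 \sum_R\sqrt{e(N(R))}\le\sqrt{n^{p-1}\cdot o(n^{p+1})}=o(n^p).
\]
Now sum Claim~\ref{cl:set} over the sets $S=N(R)$, apply Cauchy--Schwarz to the main term, and divide by $n\,pk_p=\Theta(n^{p+1})$. The result is $\tau\le\sqrt{(1-2/p+\alpha)(1-\alpha)}+o(1)$. Hence
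\[
 \left(1-\frac1r\right)^2\le\tau^2
 \le\left(1-\frac1p\right)^2-\left(\alpha-\frac1p\right)^2+o(1).
\]
Since $2\le p\le r$, all three assertions follow.
\end{proof}

It remains to construct the cut. Choose an $r$-clique $Q$ uniformly at random. For $x\in Q$, put $U_x=N(Q\setminus\{x\})$, and let $U$ be the union of these $r$ sets. Each $(r-1)$-clique $R$ equals $Q\setminus\{x\}$ for exactly $|N(R)|$ pairs $(Q,x)$. Thus \eqref{eq:extensions}, \eqref{eq:alpha}, and Claim~\ref{cl:average} give
\[
 \mathbb E\sum_{x\in Q}|U_x|=r\alpha n=n+o(n),
 \qquad
 \mathbb E\sum_{x\in Q}e(U_x)\le\frac n{k_r}\sum_Re(N(R))=o(n^2).
\]
Any two of the sets $U_x$ intersect in $N(Q)$, so $|U|=\sum_x|U_x|-(r-1)|N(Q)|$. Also $\mathbb E|N(Q)|=(r+1)k_{r+1}/k_r=o(n)$. Hence $\mathbb E|\overline U|=o(n)$, and some choice of $Q$ satisfies
\[
 \sum_{x\in Q}e(U_x)+n|\overline U|=o(n^2).
\]
Index the $r$ parts by $Q$. Put each vertex of $U$ in a part $x$ for which it belongs to $U_x$, and place the other vertices arbitrarily. The last display bounds the number of internal edges of this cut.
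\end{proof}

\section{Reduction to a stable maximum cut}\label{sec:cut}

Given an $r$-cut, call a nonadjacent pair of vertices in different parts a \emph{missing edge}. Let $\ell$ be the number of internal edges and $c$ the number of missing edges. Put
\[
 b=\sum_{i=1}^r\left(|V_i|-\frac nr\right)^2=\sum_{i=1}^r|V_i|^2-\frac{n^2}r.
\]

\begin{lemma}\label{lem:cut}
Every $r$-cut of every graph satisfies
\[
 s^+\le\theta^2n^2+8\ell-\frac c2-\frac b4.
\]
\end{lemma}

\begin{proof}
Let $L_{uv}=\theta$ if $u$ and $v$ lie in the same part, including when $u=v$, and let $L_{uv}=\theta-1=-1/r$ otherwise. By Cauchy--Schwarz,
\[
 z^{\mathsf T}Lz=\sum_{i=1}^r\Bigl(\sum_{v\in V_i}z_v\Bigr)^2-\frac1r\Bigl(\sum_{v\in V}z_v\Bigr)^2\ge0
 \qquad(z\in\mathbb R^V).
\]
Thus $L\succeq0$, and its entries sum to $b$. Since $M+2\theta X\succeq0$,
\[
 \sum_{u,v}L_{uv}(X_{uv}+\theta)^2=\ip L{M+2\theta X}+\theta^2b\ge\theta^2b.
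\]
Together with \eqref{eq:C}, this gives
\[
 2\theta s^++\theta^2b\le\sum_{u,v}f_{uv},
 \qquad\text{where}\quad
 f_{uv}=2\theta C_{uv}+L_{uv}(X_{uv}+\theta)^2.
\]
Writing $x=X_{uv}$ and completing the square, we find
\[
 f_{uv}=
 \begin{cases}
  2\theta^3-\theta(x-\theta)^2
   &\text{same part, nonadjacent (or $u=v$)},\\
  2\theta^3+4\theta(1+\theta)-\theta(x-\theta-2)^2
   &\text{same part, adjacent},\\
  2\theta^3-(1+\theta)(x-\theta)^2
   &\text{different parts, adjacent},\\
  -2\theta x^2-(1-\theta)(x+\theta)^2
   &\text{different parts, nonadjacent}.
 \end{cases}
\]
The second case occurs for $2\ell$ ordered pairs and the fourth for $2c$. Discarding the squares gives
\[
 2\theta s^++\theta^2b\le2\theta^3(n^2-2c)+8\theta(1+\theta)\ell.
\]
Divide by $2\theta$ and use $1/2\le\theta<1$.
\end{proof}

We now turn to Theorem~\ref{thm:main}. Consider any sequence of graphs with $n\to\infty$ and
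\begin{equation}\label{eq:assumption}
 \sqrt{s^+}>\theta n,
 \qquad
 k_{r+1}\le\left(\frac nr\right)^{r-1}.
\end{equation}
It suffices to show that $k_{r+1}\ge(1-o(1))(n/r)^{r-1}$ along every such sequence.

In each graph, fix a maximum $r$-cut, that is, one with $\ell$ as small as possible. Let $\nu$ be the size of its smallest part. Lemma~\ref{lem:stability} gives $\ell=o(n^2)$, and Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:key}
 2c+b<32\ell.
\end{equation}
Consequently,
\begin{equation}\label{eq:rough}
 \ell\ge1,\qquad c=o(n^2),\qquad \nu\ge\frac nr-\sqrt b=\frac nr-o(n).
\end{equation}

\section{The sharp count for all \texorpdfstring{$r\ge2$}{r >= 2}}\label{sec:count}

Keep the cut just chosen. Let $d_I(v)$ and $d_M(v)$ count the internal edges and the missing edges at $v$, respectively, and put $D=\max_vd_I(v)$.

\begin{claim}\label{cl:D}
We have $D=o(n)$.
\end{claim}

\begin{proof}
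A vertex $v$ with $d_I(v)=D$ has at least $D$ neighbors in every part, since otherwise moving it would decrease $\ell$. Fix $D$ of its neighbors in each part. There are $D^r$ ways to select one of them from each part, and at most $cn^{r-2}$ of these selections contain a missing edge. Every other selection forms a copy of $K_{r+1}$ with $v$. Hence $D^r\le k_{r+1}+cn^{r-2}=o(n^r)$.
\end{proof}

Let $uv$ be an internal edge. There are at least $\nu^{r-1}$ ways to select one vertex from each of the other $r-1$ parts. At most $(d_M(u)+d_M(v))n^{r-2}$ selections include a nonneighbor of $u$ or of $v$. At most $cn^{r-3}$ selections contain a missing edge; when $r=2$, none does. Each remaining selection extends $uv$ to a copy of $K_{r+1}$ whose only internal edge is $uv$. In particular, different internal edges give different copies. By \eqref{eq:key},
\[
 \sum_{uv\text{ internal}}\bigl(d_M(u)+d_M(v)\bigr)
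 =\sum_vd_I(v)d_M(v)\le2cD\le32\ell D.
\]
Summing over the internal edges, we obtain
\begin{equation}\label{eq:count}
 k_{r+1}\ge\ell\left(\nu^{r-1}-32Dn^{r-2}-cn^{r-3}\right)
 =(1-o(1))\,\ell\left(\frac nr\right)^{r-1},
\end{equation}
where the last step uses \eqref{eq:rough} and Claim~\ref{cl:D}. Since $\ell\ge1$, the lower bound in Theorem~\ref{thm:main} follows.

\begin{remark}
Comparing \eqref{eq:count} with \eqref{eq:assumption} shows that $\ell=1$ for large $n$. Then $D=1$, and \eqref{eq:key} gives $c<16$ and $\nu>n/r-6$. Substituting these bounds in \eqref{eq:count} shows that the conclusion of Theorem~\ref{thm:main} can be strengthened to
\[
 k_{r+1}\ge\left(\frac nr\right)^{r-1}-O_r(n^{r-2}).
\]
\end{remark}

\section{Sharpness of the coefficient}\label{sec:sharp}

Let $n\ge2r$ be a multiple of $r$, and join two vertices in one part of $T_r(n)$. The new graph has $2m=\theta n^2+2$, so
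\[
 \sqrt{s^+}\ge\lambda_1\ge\frac{2m}n>\theta n.
\]
Its copies of $K_{r+1}$ are exactly the sets made of the two joined vertices and one vertex from each other part. There are $(n/r)^{r-1}$ of them. Hence the coefficient $r^{-(r-1)}$ cannot be increased, and Theorem~\ref{thm:main} is proved.

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{AL}
T.~Ando and M.~Lin.
Proof of a conjectured lower bound on the chromatic number of a graph.
\emph{Linear Algebra Appl.}, 485:480--484, 2015.

\bibitem{BN}
B.~Bollob\'as and V.~Nikiforov.
Cliques and the spectral radius.
\emph{J. Combin. Theory Ser. B}, 97:859--865, 2007.

\bibitem{EW}
C.~Elphick and P.~Wocjan.
Conjectured lower bound for the clique number of a graph.
arXiv:1804.03752, 2018.

\bibitem{Erdos}
P.~Erd\H{o}s.
On a theorem of Rademacher--Tur\'an.
\emph{Illinois J. Math.}, 6:122--127, 1962.

\bibitem{Faj}
S.~Fajtlowicz.
Independence, clique size and maximum degree.
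\emph{Combinatorica}, 4:35--38, 1984.

\bibitem{FLLM}
L.~Fang, Y.~Li, H.~Lin, and J.~Ma.
Spectral supersaturation for color-critical graphs.
arXiv:2512.22482, 2025.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}.
Cambridge University Press, second edition, 2013.

\bibitem{JKP}
A.~Jayarajan, M.~R. Kannan, and S.~Pragada.
Supersaturation: cliques and positive square energy.
arXiv preprint, October 2026.

\bibitem{LTZ}
Y.~Liu, Q.~Tang, and S.~Zhang.
A positive square-energy strengthening of Tur\'an's theorem.
arXiv:2607.18044, 2026.

\bibitem{LS}
L.~Lov\'asz and M.~Simonovits.
On the number of complete subgraphs of a graph II.
In \emph{Studies in Pure Mathematics}, pages 459--495. Birkh\"auser, 1983.

\bibitem{MM}
J.~W. Moon and L.~Moser.
On a problem of Tur\'an.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 7:283--286, 1962.

\bibitem{MS}
T.~S. Motzkin and E.~G. Straus.
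Maxima for graphs and a new proof of a theorem of Tur\'an.
\emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{Mubayi}
D.~Mubayi.
Counting substructures I: color critical graphs.
\emph{Adv. Math.}, 225:2731--2740, 2010.

\bibitem{NZ}
B.~Ning and M.~Zhai.
Counting substructures and eigenvalues I: triangles.
\emph{European J. Combin.}, 110:103685, 2023.

\bibitem{Wilf}
H.~S. Wilf.
Spectral bounds for the clique and independence numbers of graphs.
\emph{J. Combin. Theory Ser. B}, 40:113--117, 1986.

\bibitem{Zhang}
S.~Zhang.
Extremal values for the square energies of graphs.
arXiv:2409.15504, 2024.

\end{thebibliography}
\endgroup

\end{document}
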